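# Private Nash Equilibria in Large Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider equilibrium selection in *large games*: there are $n$ players with private types, and no player's action changes another's payoff by more than $\lambda$. Correlated equilibria of such games can be computed under joint differential privacy. For Nash equilibria this was known only in special classes, such as congestion games and aggregative games. Cummings, Kearns, Roth and Wu asked whether any algorithm, however slow, handles all large games.

We answer this question. For every large game with $k$ actions and $\tau$ types, we give a jointly private algorithm that finds a pure $\alpha$-Nash equilibrium, where $\alpha$ is $\lambda\sqrt n/\varepsilon$ times factors polylogarithmic in $n$, $k$ and $\tau$. The dependence on $\lambda$ and $n$ is optimal up to logarithms. As a consequence, Nash equilibria can be implemented by an asymptotically truthful mediator that cannot verify types. Finally, we prove that some dependence on the type space is necessary. In certain games with $\lambda=1/n$ and a constant number of actions, no algorithm that finds accurate Nash equilibria is jointly private, or even approximately truthful. This separates Nash from correlated equilibria under privacy.

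## 1 Introduction

Suppose that $n$ players are about to play a game, and that each player's payoff depends on a type known only to her. A *mediator* offers to help: it collects the types and suggests an action to each player. It cannot make payments, enforce its suggestions, or check the reports. We would like the suggestions to form a Nash equilibrium of the game defined by the true types. We would also like them to keep the types secret, and to give no player a reason to lie.

One might expect this to be easy in a *large* game, where each player has little effect on the others. But a player with little effect on payoffs can have a large effect on which equilibrium is selected. A single report may decide where everyone else is sent, which both exposes the report and rewards manipulating it.

Kearns, Pai, Roth and Ullman [14] introduced *joint differential privacy* to address this. It requires the suggestions made to all players other than $i$ to be insensitive to the report of $i$. They computed approximate *correlated* equilibria of arbitrary large games under this constraint, which yields a *strong* mediator, one that must be able to verify types. Rogers and Roth [17] showed that a jointly private algorithm for *Nash* equilibria yields a *weak* mediator, which needs no verification. Such algorithms were found for congestion games [17] and aggregative games [4].

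Is there such an algorithm for every large game? Cummings, Kearns, Roth and Wu [4] posed this problem with no restriction on running time, and to our knowledge it has remained open. We show that the answer depends on the number of types. It is *yes* for every fixed finite type space, and even for type spaces of size $\exp(n^{\Omega(1)})$. It is *no* if the type space is unrestricted.

### 1.1 Our Techniques and Results

Our starting point is the *billboard* method that Hsu, Huang, Roth, Roughgarden and Wu [12] developed for private matching. Their algorithm never publishes a matching. It publishes differentially private prices, from which each bidder works out her own item. It also limits how often the private data can affect those prices, so that little noise is needed.

We post a table of *quotes* in place of prices. It says what each action is worth to each player under each type she might have. Every player picks an action with the best quote for her true type. The difficulty is that the quotes must predict the payoffs that result when everyone responds to them. In an auction, prices only rise, so they settle after few revisions. General games have no such monotonicity.

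We therefore carry out the search for an equilibrium entirely in public. The algorithm maintains a public set of candidate type profiles. It quotes each payoff at its *median* over the candidates, and uses a fixed point theorem to find behavior that is optimal against the quotes it generates. This costs no privacy. The true types are then used only to point to a badly wrong quote, if there is one. Each such correction eliminates half of the candidates, so there are at most $n\log_2\tau$ corrections.

**Theorem (Informal).** *In every $\lambda$-large game with $n$ players, $k$ actions and $\tau$ types, an $(\varepsilon,\delta)$-jointly private algorithm finds a pure $\alpha$-Nash equilibrium with probability $1-\beta$, where*
$$\alpha=O\!\left(\frac{\lambda\sqrt{n\log\tau\,\log(1/\delta)}\;\log(nk\tau/\beta)}{\varepsilon}\right).$$

The factor $\lambda\sqrt n$ is needed even for pure approximate equilibria to exist [1]. For $\lambda=1/n$, the theorem gives a weak mediator under which lying and disobeying gain at most $n^{-1/4}\,\mathrm{polylog}(n,k,\tau)$. The gain tends to zero whenever $k,\tau\le\exp(n^{1/3-c})$ for a constant $c>0$. The algorithm takes exponential time.

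Correlated equilibria can be computed privately with no dependence on $\tau$ [14]. In Section 5 we show that Nash equilibria cannot.

**Theorem (Informal).** *There are $1/n$-large games with a constant number of actions in which no algorithm that finds $\alpha_0$-Nash equilibria is jointly private or $\alpha_0$-truthful. Here $\alpha_0>0$ is an absolute constant.*

In these games each player knows most of an exponentially long hidden path. Every equilibrium points to a place where unusually many players' knowledge breaks off. The true end of the path is such a place, but it cannot be distinguished from the many gaps that arise by chance. An algorithm must therefore select a chance gap, and doing so reveals information about the reports.

### 1.2 Related Work

The closest work is that of Kearns et al. [14]; see also [15]. Their first algorithm runs noisy no-regret dynamics and finds correlated equilibria with error $\tilde O(\mathrm{poly}(k)\,\lambda\sqrt n/\varepsilon)$, for any type space. Their second algorithm is inefficient. It estimates the payoffs of all possible types with the median mechanism of Roth and Roughgarden [18], and has polylogarithmic dependence on $k$ and $\tau$. We borrow that use of the median mechanism. Our new step is to solve for a fixed point of the median answers, in place of running dynamics against them. Choosing a badly answered query with the exponential mechanism is a standard device in private query release [8, 10].

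Earlier private algorithms for Nash equilibria rely on the structure of the game. Rogers and Roth [17] simulate best-response dynamics, which converge in congestion games. Cummings et al. [4] search over the values of a low-dimensional aggregate. The billboard method has also been used to obtain approximately truthful stable matchings [9]. Our last step, sampling pure actions from a mixed equilibrium, is the purification argument of Kalai [13] and Azrieli and Shmaya [1].

Our lower bound draws on several earlier ideas:

- Hirsch, Papadimitriou and Vavasis [11] built continuous maps whose fixed points lie at the end of a hidden path. We give a self-contained variant.
- Rubinstein [19] and Babichenko and Rubinstein [2] encoded such paths with error-correcting codes.
- Hsu et al. [12] proved lower bounds for joint privacy by treating other agents as spies whose outputs must reflect the private data.
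- The comparison between a reported type and a fresh one is the argument that privacy prevents overfitting [3, 5].

## 2 Preliminaries

### 2.1 Large Games and Mediators

A game has $n\ge2$ players, an action set $[k]$, a finite type set $\mathcal T$ of size $\tau\ge2$, and public utility functions $u_i:\mathcal T\times[k]^n\to[0,1]$. Player $i$ has a private type $t_i$ and receives $u_i(t_i,x)$ at the action profile $x$. We assume no prior on types and no symmetry among players.

**Definition 2.1.** For $\lambda>0$, a game is *$\lambda$-large* if for all $i\ne j$ and all $\theta\in\mathcal T$, changing $x_j$ changes $u_i(\theta,x)$ by at most $\lambda$.

**Definition 2.2.** A profile $x$ is a *pure $\alpha$-Nash equilibrium* for the types $t\in\mathcal T^n$ if $u_i(t_i,x)\ge u_i(t_i,a,x_{-i})-\alpha$ for all $i\in[n]$ and $a\in[k]$.

A *mediator* is a randomized map $\mathcal M:\mathcal T^n\to[k]^n$. Player $i$ sees only the $i$th coordinate of its output.

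**Definition 2.3.** A mediator is *$\eta$-truthful* if for all $t$ and $i$, all reports $\theta\in\mathcal T$, and all functions $\varphi:[k]\to[k]$,
$$\mathbb E_{x\sim\mathcal M(t)}\,u_i(t_i,x)\ \ge\ \mathbb E_{x\sim\mathcal M(\theta,t_{-i})}\,u_i(t_i,\varphi(x_i),x_{-i})-\eta .$$

That is, reporting honestly and obeying is an $\eta$-approximate ex-post equilibrium. This is the guarantee asked of a weak mediator. It also covers opting out: the mediator substitutes a default report, and the player uses a constant $\varphi$.

### 2.2 Differential Privacy Preliminaries

Two type profiles are *$i$-neighbors* if they differ only in coordinate $i$.

**Definition 2.4 ([6, 14]).** An algorithm $\mathcal B$ is *$(\varepsilon,\delta)$-differentially private* if for all $i$, all $i$-neighbors $t,t'$, and all events $S$,
$$\Pr[\mathcal B(t)\in S]\le e^\varepsilon\Pr[\mathcal B(t')\in S]+\delta.$$
A mediator $\mathcal M$ is *$(\varepsilon,\delta)$-jointly private* if for all $i$ and all $i$-neighbors $t,t'$, the same inequality holds for $\mathcal M(t)_{-i}$ and $\mathcal M(t')_{-i}$.

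Integrating over level sets, joint privacy implies that for every $[0,1]$-valued function $\psi$ and all $i$-neighbors $t,t'$,
$$\mathbb E\,\psi(\mathcal M(t)_{-i})\le e^\varepsilon\,\mathbb E\,\psi(\mathcal M(t')_{-i})+\delta. \tag{1}$$

### 2.3 Differentially Private Selection

Suppose that each of $m$ options has a score, and that changing one type changes each score by at most $\lambda$. The *exponential mechanism* picks an option with probability proportional to $\exp(\varepsilon_0\cdot\text{score}/2\lambda)$.

**Theorem 2.5 (McSherry and Talwar [16]).** *The exponential mechanism is $(\varepsilon_0,0)$-differentially private. With probability at least $1-\beta'$, the selected score is within $(2\lambda/\varepsilon_0)\ln(m/\beta')$ of the maximum.*

**Theorem 2.6 (Dwork, Rothblum and Vadhan [7]).** *For every $\delta>0$, the adaptive composition of $R$ algorithms that are each $(\varepsilon_0,0)$-differentially private is $(\varepsilon',\delta)$-differentially private, where*
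$$\varepsilon'=\varepsilon_0\sqrt{2R\ln(1/\delta)}+R\varepsilon_0(e^{\varepsilon_0}-1).$$

## 3 Private Nash Equilibria

Throughout this section, the game is $\lambda$-large, $\varepsilon\in(0,1]$, and $\delta,\beta\in(0,1/2]$.

### 3.1 Overview of the Algorithm

A *plan* $\sigma$ specifies a distribution $\sigma_{i,\theta}$ over actions for every player $i$ and every type $\theta$. An *entry* is a triple $e=(i,\theta,a)\in[n]\times\mathcal T\times[k]$. For a type profile $t'$, define
$$U_{(i,\theta,a)}(\sigma,t')=\mathbb E\,u_i(\theta,a,x_{-i}),\qquad x_j\sim\sigma_{j,t'_j}\text{ independently.}$$
This is what action $a$ is worth to player $i$ with type $\theta$, if the others have types $t'_{-i}$ and follow the plan.

Let $C\subseteq\mathcal T^n$ be a nonempty set of candidate profiles. The *quote* $p_e(\sigma,C)$ is the $\lceil|C|/2\rceil$th smallest of the numbers $U_e(\sigma,t')$ for $t'\in C$, counted with multiplicity. At least half of these numbers are at most the quote, and at least half are at least the quote.

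**Definition 3.1.** A plan $\sigma$ is *settled* for $C$ if every $\sigma_{i,\theta}$ is supported on $\arg\max_a p_{(i,\theta,a)}(\sigma,C)$.

Different quotes may come from different candidates, so the table need not describe any actual type profile. A settled plan exists nonetheless.

**Lemma 3.2.** *Every nonempty $C$ has a settled plan.*

*Proof.* Plans form a compact convex set. Each $U_e(\cdot,t')$ is a polynomial. An order statistic of finitely many continuous functions is continuous, so each $p_e(\cdot,C)$ is continuous. Map $\sigma$ to the set of plans $\sigma'$ in which every $\sigma'_{i,\theta}$ is supported on $\arg\max_a p_{(i,\theta,a)}(\sigma,C)$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which is a settled plan. ∎

Fix one settled plan $\mathrm{Settle}(C)$ for each nonempty $C$. This choice depends only on the public description of the game.

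> **Algorithm 1: PNash$(\varepsilon,\delta,\beta)$**
>
> **Input:** reported types $t\in\mathcal T^n$.
>
> **Initialize:** $C=\mathcal T^n$, and
> $$R=\lfloor n\log_2\tau\rfloor+1,\quad \varepsilon_0=\frac{\varepsilon}{\sqrt{8R\ln(1/\delta)}},\quad m=2n\tau k+1,\quad \gamma=\frac{2\lambda}{\varepsilon_0}\ln\frac{2Rm}{\beta}.$$
>
> **Repeat** at most $R$ times:
>
> 1. **Quote.** Set $\sigma=\mathrm{Settle}(C)$, and $p_e=p_e(\sigma,C)$ for every entry $e$.
> 2. **Check.** Run the exponential mechanism with parameter $\varepsilon_0$ on the following $m$ options. For each $e$, option $(e,+)$ has score $U_e(\sigma,t)-p_e$, and option $(e,-)$ has score $p_e-U_e(\sigma,t)$. Option STOP has score $2\gamma$.
> 3. **Revise.** On STOP, leave the loop. On $(e,+)$, keep only those $t'\in C$ with $U_e(\sigma,t')>p_e$. On $(e,-)$, keep only those with $U_e(\sigma,t')<p_e$. If $C$ is now empty, leave the loop.
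>
> **Output:** Post the last computed plan $\sigma$ and its quotes. Suggest to each player $i$ an action $x_i\sim\sigma_{i,t_i}$, drawn independently.

### 3.2 Privacy Analysis

We use the following observation of Hsu et al., stated here with independent coins for the players.

**Lemma 3.3 (Billboard Lemma [12]).** *Let $\mathcal B$ be $(\varepsilon,\delta)$-differentially private. Suppose that each $x_j$ is computed from $\mathcal B(t)$, $t_j$ and independent coins. Then $t\mapsto x$ is $(\varepsilon,\delta)$-jointly private.*

*Proof.* On two $i$-neighbors, $x_{-i}$ is obtained from the output of $\mathcal B$ by the same randomized function. Such post-processing preserves differential privacy. ∎

**Theorem 3.4.** *PNash$(\varepsilon,\delta,\beta)$ is $(\varepsilon,\delta)$-jointly private.*

*Proof.* In each round, $C$, $\sigma$ and $p$ are determined by the options selected in earlier rounds. Fix these options and change the type of one player $j$. If $j=i$, then $U_{(i,\theta,a)}(\sigma,t)$ does not change. If $j\neq i$, only the distribution of $x_j$ changes, so by largeness the value moves by at most $\lambda$. Hence each round is $(\varepsilon_0,0)$-differentially private.

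Since $\varepsilon_0\le1$, we have $e^{\varepsilon_0}-1\le2\varepsilon_0$. By Theorem 2.6, the sequence of selected options is $(\varepsilon',\delta)$-differentially private with
$$\varepsilon'\le\frac\varepsilon2+\frac{\varepsilon^2}{4\ln(1/\delta)}\le\varepsilon.$$
The posted plan and quotes are functions of this sequence, so Lemma 3.3 applies. ∎

### 3.3 Utility Analysis

**Theorem 3.5.** *For every $t\in\mathcal T^n$, with probability at least $1-\beta$, PNash$(\varepsilon,\delta,\beta)$ outputs a pure $\alpha$-Nash equilibrium for $t$, where*
$$\alpha=6\gamma+\lambda\sqrt{2n\ln(4nk/\beta)}=O\!\left(\frac{\lambda\sqrt{n\log\tau\,\log(1/\delta)}\;\log(nk\tau/\beta)}{\varepsilon}\right).$$

The proof uses two lemmas. The first says that the posted quotes are accurate for the posted plan. The second says that sampling actions changes payoffs very little.

**Lemma 3.6.** *With probability at least $1-\beta/2$, the loop ends by selecting STOP, and the posted plan and quotes satisfy $|U_e(\sigma,t)-p_e|\le3\gamma$ for every entry $e$.*

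*Proof.* By Theorem 2.5 and a union bound, with probability at least $1-\beta/2$ every round selects an option whose score is within $\gamma$ of the maximum. Assume that this happens.

STOP has score $2\gamma$, so any other selected option has score at least $\gamma>0$. Thus selecting $(e,+)$ implies $U_e(\sigma,t)>p_e$, and selecting $(e,-)$ implies $U_e(\sigma,t)<p_e$. In both cases the true profile $t$ stays in $C$.

Since $p_e$ is a median, each revision removes at least half of $C$. After $R$ revisions we would have $|C|\le\tau^n2^{-R}<1$, contradicting $t\in C$. So STOP is selected in one of the $R$ rounds. In that round every score is at most $2\gamma+\gamma$, which is the claim. ∎

**Lemma 3.7.** *Fix a plan $\sigma$ and draw $x_j\sim\sigma_{j,t_j}$ independently. With probability at least $1-\beta/2$, for all $i$ and $a$,*
$$\big|u_i(t_i,a,x_{-i})-U_{(i,t_i,a)}(\sigma,t)\big|\le\xi:=\lambda\sqrt{\tfrac n2\ln(4nk/\beta)}.$$

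*Proof.* The first term is a function of $n-1$ independent variables, each of which affects it by at most $\lambda$. The second term is its mean. By McDiarmid's inequality, the bound fails for a given $(i,a)$ with probability at most $2\exp(-2\xi^2/(n\lambda^2))=\beta/(2nk)$. A union bound completes the proof. ∎

*Proof of Theorem 3.5.* With probability at least $1-\beta$, the conclusions of both lemmas hold. Then $u_i(t_i,a,x_{-i})$ is within $3\gamma+\xi$ of $p_{(i,t_i,a)}$ for all $i$ and $a$. The plan is settled, so $x_i$ maximizes $p_{(i,t_i,a)}$ over $a$. Hence no deviation gains more than $2(3\gamma+\xi)=\alpha$. ∎

**Remark 3.8.** Exact fixed points are not needed. For any $\nu>0$, it suffices that the plan use only actions whose quotes are within $\nu$ of the best. By continuity, such a plan can be found by searching a fine enough grid. This adds $\nu$ to $\alpha$.

**Remark 3.9.** The type space may be infinite, provided it has a set of $\tau$ representatives such that every type's utilities are uniformly within $\nu$ of those of some representative. Rounding each report to a representative preserves joint privacy and adds $2\nu$ to $\alpha$.

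## 4 Extension to Weak Mediators

We now turn privacy into incentives. Write
$$K=\lambda\sqrt{n\log\tau\,\log n}\;\log(nk\tau).$$

**Theorem 4.1.** *Every $\lambda$-large game with $K\le1$ has an $O(\sqrt K+1/n)$-truthful mediator that outputs a pure $O(\sqrt K)$-Nash equilibrium with probability at least $1-1/n$.*

For $\lambda=1/n$, we have $\sqrt K=n^{-1/4}\,\mathrm{polylog}(n,k,\tau)$. More generally, when $k$ and $\tau$ are polynomial in $n$, both errors vanish as soon as $\lambda=o(n^{-1/2}\log^{-2}n)$.

The theorem follows from the reduction of Rogers and Roth, whose short proof we include.

**Lemma 4.2 ([17]).** *Let $\mathcal M$ be $(\varepsilon,\delta)$-jointly private with $\varepsilon\le1$. Suppose that on every input it outputs a pure $\alpha$-Nash equilibrium with probability at least $1-\beta$. Then $\mathcal M$ is $(\alpha+\beta+2\varepsilon+\delta)$-truthful.*

*Proof.* Fix $t$ and $i$, and let $\psi(x_{-i})=\max_a u_i(t_i,a,x_{-i})$. If player $i$ reports $\theta$, then whatever she does with her suggestion, her expected utility is at most $\mathbb E\,\psi(\mathcal M(\theta,t_{-i})_{-i})$. By (1), this is at most $\mathbb E\,\psi(\mathcal M(t)_{-i})+2\varepsilon+\delta$. The equilibrium guarantee gives $\mathbb E\,\psi(\mathcal M(t)_{-i})\le\mathbb E\,u_i(t_i,\mathcal M(t))+\alpha+\beta$. ∎

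*Proof of Theorem 4.1.* Run PNash with $\varepsilon=\sqrt K$ and $\delta=\beta=1/n$. Theorem 3.5 gives $\alpha=O(K/\varepsilon)=O(\sqrt K)$. Now apply Theorem 3.4 and Lemma 4.2. ∎

## 5 Lower Bounds

In this section we show that largeness alone does not suffice, for either privacy or truthfulness.

**Theorem 5.1.** *There are constants $k$ and $\alpha_0>0$ such that, for all sufficiently large $n$, some $1/n$-large game with $n$ players, $k$ actions and a finite type space has the following property. Suppose that on every input, $\mathcal M$ outputs a pure $\alpha_0$-Nash equilibrium with probability at least $1/2$. Then*

1. *$\mathcal M$ is not $\alpha_0$-truthful, and*
2. *$\mathcal M$ is not $(1,\alpha_0)$-jointly private.*

In the same games, the algorithm of [14] privately computes correlated equilibria with error $\tilde O(n^{-1/2})$.

The proof has three steps.

- We associate with each partial path a Lipschitz map. For a complete path, every approximate fixed point gives weight to the last vertex.
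- We build a game whose types are partial paths. In every equilibrium, many players' paths are broken at a vertex that the action profile encodes.
- We draw the types at random and show that such a vertex is rarely a break for a type the mediator has not seen.

We use the following constants, which we have not tried to optimize:
$$\kappa=10^{-4},\qquad\mu=10^{-8},\qquad\omega=\frac{\mu}{200},\qquad\zeta=\frac{\mu}{6000},\qquad\alpha_0=\frac{\kappa\omega}{160}.$$
All norms are $\ell_\infty$ norms.

### 5.1 Paths and Fixed Points

Let $V$ be a set of $N=\lceil(2/\zeta)^n\rceil+1$ vertices, with a distinguished *origin* $o$. A *line* is a directed Hamiltonian path on $V$ that starts at $o$. A *type* is any subset $E$ of the arcs of a line.

A vertex $v$ is *loose* in $E$ if it has no outgoing arc in $E$, or if $v\ne o$ and it has no incoming arc in $E$. For $z\in[0,1]^V$, let
$$b_E(z)=\max\{z_v: v\text{ is loose in }E\}.$$
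The only loose vertex of a line $P$ is its last vertex. That vertex is loose in every $E\subseteq P$, so $b_P\le b_E$.

**Lemma 5.2.** *There are maps $F_E:[0,1]^V\to[0,1]^V$, one for each type $E$, such that for all $z$:*

- *(a) $F_E$ is $420$-Lipschitz;*
- *(b) $F_E(z)$ has at most five nonzero coordinates;*
- *(c) if $P$ is a line and $E\subseteq P$, then $\|F_E(z)-F_P(z)\|\le840\,b_E(z)$;*
- *(d) if $P$ is a line, then $\|F_P(z)-z\|>10^{-3}-421\,b_P(z)$.*

The construction and proof are in Appendix A.

### 5.2 The Game

Give each vertex $v$ a codeword $(c_1(v),\dots,c_n(v))\in[q]^n$, so that any two codewords agree in at most $10^{-4}n$ positions. A constant alphabet size $q$ suffices. Indeed, for random codewords the probability that some pair agrees in more positions is at most $N^2\,2^n\,q^{-10^{-4}n}$. This is below $1$ for a large enough constant $q$.

An *action* is a subset of $[q]$ of size at most five, so the number $k$ of actions is constant. For an action profile $x$, define
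$$m_v(x)=\frac{|\{j:c_j(v)\in x_j\}|}{n},\qquad z_v(x)=\min\{1,\max\{0,3m_v(x)-1\}\}.$$
Changing one action moves $z(x)$ by at most $3/n$. Call $v$ *active* if $z_v(x)>0$.

**Lemma 5.3.** *Every action profile has at most $15$ active vertices.*

*Proof.* Suppose that $16$ vertices are active, so that their values $m_v$ sum to more than $16/3$. Their symbols are pairwise distinct in all but $120\cdot10^{-4}n$ positions. Each position with distinct symbols contributes to at most five of the vertices. So the sum is at most $5+16\cdot120\cdot10^{-4}<16/3$, a contradiction. ∎

For a type $E$, a vertex $v$, a player $j$ and a symbol $a\in[q]$, let
$$\pi^E_v(z)=F_E(z)_v-z_v-\kappa,\qquad \pi^E_{j,a}(z)=\max\big(\{-1\}\cup\{\pi^E_v(z):c_j(v)=a\}\big).$$
Each $\pi^E_{j,a}$ takes values in $[-1,1]$ and is $421$-Lipschitz. The utility of player $j$ with type $E$ is
$$u_j(E,x)=\frac12+\frac14\left(\frac\omega5\sum_{a\in x_j}\pi^E_{j,a}(z(x))\;-\;b_E(z(x))\right). \tag{2}$$
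The sum drives $z(x)$ toward a fixed point. The last term makes a player dislike outcomes at which her own path is broken.

Utilities lie in $[0,1]$. Another player's action changes $u_j$ by at most $\frac14(421\omega+1)\frac3n\le\frac1n$, so the game is $1/n$-large.

**Lemma 5.4.** *Let $n$ be sufficiently large, let $P$ be a line, and let $E_1,\dots,E_n\subseteq P$. If $x$ is a pure $\alpha_0$-Nash equilibrium for these types, then more than $n/10$ players have $b_{E_j}(z(x))>\mu$.*

*Proof.* Write $z=z(x)$ and $\pi_{j,a}=\pi^{E_j}_{j,a}(z)$. A deviation moves $z$ by at most $3/n$. So by (2), for every player $j$ and every action $S$,
$$\sum_{a\in S}\pi_{j,a}-\sum_{a\in x_j}\pi_{j,a}\le\frac{20\alpha_0}{\omega}+O(1/n)\le\frac\kappa4 .$$
By Lemma 5.2(b), at most five symbols have $\pi_{j,a}>0$, so we may take $S$ to be the set of these symbols. It follows that $x_j$ contains every symbol with $\pi_{j,a}>\kappa/4$, and no symbol with $\pi_{j,a}<-\kappa/4$.

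Call player $j$ *good* if $b_{E_j}(z)\le\mu$, and suppose for contradiction that at least $9n/10$ players are good. Put
$$r_v=F_P(z)_v-z_v-\kappa,\qquad W=\{v:r_v\ge-\kappa/2\}.$$
Every $v\in W$ has $F_P(z)_v>0$, so $|W|\le5$. For a good player $j$, Lemma 5.2(c) gives $|\pi^{E_j}_v(z)-r_v|\le840\mu\le\kappa/4$ for all $v$. Hence, for every good $j$:

- if $r_v>\kappa/2$, then $c_j(v)\in x_j$;
- every symbol in $x_j$ equals $c_j(w)$ for some $w\in W$.

If some $v$ had $r_v>\kappa/2$, the first fact would give $m_v\ge9/10$. Then $z_v=1$ and $r_v\le-\kappa$, which is impossible. So $F_P(z)_v-z_v\le3\kappa/2$ for every $v$.

If $v\notin W$, the second fact gives $m_v\le1/10+5\cdot10^{-4}<1/3$. Then $z_v=0$, so $F_P(z)_v-z_v\ge0$. If $v\in W$, then $F_P(z)_v-z_v\ge\kappa/2$ by definition.

We conclude that $\|F_P(z)-z\|\le3\kappa/2$. But some player is good, so $b_P(z)\le\mu$. Lemma 5.2(d) then gives $\|F_P(z)-z\|>10^{-3}-421\mu>3\kappa/2$, a contradiction. ∎

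### 5.3 Truthfulness and Joint Differential Privacy

Choose a line $P$ uniformly at random. Given $P$, draw types $E_1,\dots,E_n$ and $E'$ independently, each by deleting every arc of $P$ independently with probability $\zeta$. Let $X=\mathcal M(E_1,\dots,E_n)$.

**Lemma 5.5.** *For every mediator $\mathcal M$, we have $\mathbb E\,b_{E'}(z(X))\le30\zeta+o(1)$ as $n\to\infty$.*

*Proof.* Let $J$ be the number of arcs of $P$ missing from all of $E_1,\dots,E_n$. It is binomial with mean $(N-1)\zeta^n\ge2^n$, so $J\ge2^{n-1}$ with probability $1-o(1)$.

The union of $E_1,\dots,E_n$ splits $V$ into $J+1$ directed paths, one of which starts at $o$. The lines containing this union correspond to the orderings of the other $J$ paths. Each such line gives the observed types the same likelihood, namely
$$\prod_{j=1}^n(1-\zeta)^{|E_j|}\,\zeta^{N-1-|E_j|}.$$
So, given the types and $J\ge1$, the last vertex of $P$ is uniform over $J$ possibilities, and it is independent of $X$. By Lemma 5.3, it is active in $X$ with probability at most $15\cdot2^{1-n}+o(1)=o(1)$.

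Given $P$ and $X$, each other active vertex is loose in $E'$ with probability at most $2\zeta$, and there are at most $15$ of them. If no active vertex is loose in $E'$, then $b_{E'}(z(X))=0$. The bound follows because $b_{E'}\le1$. ∎

*Proof of Theorem 5.1.* By Lemma 5.4 and the assumption on $\mathcal M$, the average over $j$ of $\mathbb E\,b_{E_j}(z(X))$ is at least $\frac12\cdot\frac\mu{10}$. Fix a player $j$ with
$$\mathbb E\,b_{E_j}(z(X))\ge\frac{\mu}{20}. \tag{3}$$
Let $X'$ be the output of $\mathcal M$ when $j$ reports $E'$ in place of $E_j$. Exchanging $E_j$ and $E'$ does not change the joint distribution of the types. So Lemma 5.5 gives
$$\mathbb E\,b_{E_j}(z(X'))=\mathbb E\,b_{E'}(z(X))\le\frac{\mu}{200}+o(1). \tag{4}$$

*Truthfulness.* Suppose that player $j$ reports $E'$ and obeys her suggestion. The first term inside the parentheses of (2) lies in $[-\omega,\omega]$. By (3) and (4), her expected gain is at least
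$$\frac14\left(\frac\mu{20}-\frac\mu{200}-2\omega-o(1)\right)\ge\frac{\mu}{200}>\alpha_0$$
for large $n$. Some fixed choice of $E_1,\dots,E_n,E'$ gives at least this gain. Hence $\mathcal M$ is not $\alpha_0$-truthful.

*Privacy.* Suppose that $\mathcal M$ is $(1,\alpha_0)$-jointly private. Condition on all the types, and let $\psi(x_{-j})=b_{E_j}(z(\emptyset,x_{-j}))$, where player $j$'s action has been replaced by the empty set. This is within $3/n$ of $b_{E_j}(z(x))$. Applying (1) and averaging over the types, (3) and (4) give
$$\frac\mu{20}\le e\cdot\frac\mu{200}+\alpha_0+o(1),$$
which is false for large $n$. ∎

## 6 Conclusion and Open Problems

We have shown that Nash equilibria of large games can be computed under joint differential privacy with no assumption on the structure of payoffs, at a cost polylogarithmic in the number of types. This gives weak mediators for these games. We have also shown that the dependence on the number of types cannot be removed.

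Three questions remain. First, for $\lambda=1/n$ and constant $k$, our algorithm handles $\log\tau$ up to about $n^{1/3}$, while our lower bound uses $\log\tau=2^{\Theta(n)}$. We do not know where between these the threshold lies.

Second, Theorem 5.1 applies to mediators whose suggestions form Nash equilibria. For unrestricted type spaces, it does not rule out a weak mediator whose suggestions form only a correlated equilibrium.

Third, our algorithm stores exponentially many candidate profiles and solves a fixed point problem in each round. For which classes of games can both steps be made efficient?

## Appendix A: Proof of Lemma 5.2

**Construction.** Fix a type $E$. For $z\in[0,1]^V$, define
$$y_v=\max\Big\{0,\ z_v-\max\{z_w: w\ne v\text{ and }w\text{ is not adjacent to }v\text{ in }E\}\Big\},\qquad s=s(z)=\max_v y_v .$$
Both $y$ and $s$ are $2$-Lipschitz in $z$, and $y\le z$. Two nonadjacent vertices cannot both have positive $y$, since each would have larger $z$ than the other. So $y$ is supported on at most one vertex, or on the two ends of an arc.

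Define forward, holding and backward gains $f,h,g:[0,1]\to[0,10]$ as follows, interpolating linearly on the remaining intervals:

- $f=0$ on $[0,0.3]$, and $f=10$ on $[0.35,1]$;
- $h=0$ on $[0,0.1]\cup[0.4,1]$, and $h=10$ on $[0.15,0.35]$;
- $g=10$ on $[0,0.15]$, and $g=0$ on $[0.2,1]$.

Let $w^-$ and $w^+$ be the predecessor and successor of $w$ in $E$, with the convention that a missing vertex has $y=0$. Set
$$G_w=\max\{f(s)\,y_{w^-},\ h(s)\,y_w,\ g(s)\,y_{w^+}\},$$
$$F_E(z)_w=\min\{1,G_w\}\quad(w\ne o),\qquad F_E(z)_o=\min\big\{1,\max\{G_o,\ g(s)\,y_o,\ 1-10s\}\big\}.$$

**Part (a).** The gains have slopes at most $200$. Each product of a gain and a coordinate of $y$ is therefore Lipschitz with constant $200\cdot2+10\cdot2=420$. The term $1-10s$ is $20$-Lipschitz. Maxima and minima preserve these bounds.

**Part (b).** The vector $F_E(z)$ can be nonzero only at $o$, on the support of $y$, and at neighbors of that support. These are at most five vertices.

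**Part (c).** Obtain $z'$ from $z$ by setting to zero the coordinates that are loose in $E$. Then $\|z-z'\|=b_E(z)$. Every vertex with $z'_v>0$ has the same incident arcs in $E$ as in $P$, so $F_E(z')=F_P(z')$. Now apply (a) twice.

**Part (d).** Number the vertices $0,1,\dots,N-1$ along $P$, so that $o=0$. By (a), setting $z_{N-1}$ to zero changes $\|F_P(z)-z\|$ by at most $421\,b_P(z)$. So it suffices to prove that $\|F_P(z)-z\|>10^{-3}$ when $z_{N-1}=0$.

Write $F=F_P(z)$ and $d=\|F-z\|$, and suppose that $d\le10^{-3}$. Choose $v\le N-2$ such that $y$ is supported in $\{v,v+1\}$. Note that $y_w\le z_w\le F_w+d$ for every $w$. There are three cases.

*Case 1: $s\ge0.4$.* Only the forward term is present, so $F_v=0$ and $F_{v+1}\le10y_v$. Hence $y_v\le d$ and $y_{v+1}\le11d$. This gives $s\le11d$, a contradiction.

*Case 2: $s\le0.1$.* Here $f=h=0$, so $F_w\le10y_{w+1}$ for all $w\ne0$. Hence $y_{v+1}\le d$, and $y_v\le11d$ if $v\ne0$. So every $w\ne0$ has $y_w\le11d$, and therefore $z_w\le111d$. By the definition of $y_0$,
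$$z_0\le y_0+111d\le0.1+0.111<1/4 .$$
On the other hand, $F_0\ge\max\{10y_0,\ 1-10s\}$. Either $s=y_0$ or $s\le11d$, and in both cases $F_0\ge1/2$. So $d>1/4$, a contradiction.

*Case 3: $0.1<s<0.4$.* We show that $s(F)\ge1/2$. Since $s(\cdot)$ is $2$-Lipschitz, this gives $d\ge0.05$, a contradiction. Throughout this case, $10s>1$ and the term $1-10s$ is negative.

Suppose first that $s\ge0.25$, so that $g=0$ and $\max\{f,h\}=10$. Then $F$ is supported on $v,v+1,v+2$, with values
$$p_0=\min\{1,hy_v\},\qquad p_1=\min\{1,\max\{fy_v,hy_{v+1}\}\},\qquad p_2=\min\{1,fy_{v+1}\}.$$
(If $v+2$ is not a vertex, then $y_{v+1}=0$ and $p_2=0$.) If $f=10$, then $p_1\ge p_0$ and $\max\{p_1,p_2\}=1$. If $h=10$, then $p_1\ge p_2$ and $\max\{p_0,p_1\}=1$. In either event, one of the three values is $1$, and $p_1\ge\min\{p_0,p_2\}$.

The middle vertex is adjacent to both of the others, so
$$s(F)\ge\max\{p_1,\ |p_0-p_2|\}.$$
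If $p_1<1/2$, then one of $p_0,p_2$ equals $1$ and the other is below $1/2$. Thus $s(F)\ge1/2$ in all cases.

Suppose next that $s<0.25$, so that $f=0$ and $\max\{g,h\}=10$. If $v\ge1$, then $F$ is supported on $v-1,v,v+1$. Its values are given by the formulas above with $(f,h)$ replaced by $(h,g)$, and the same argument applies. If $v=0$, then $F$ is supported on the adjacent vertices $0$ and $1$, with
$$F_0=\min\{1,\max\{hy_0,\ gy_0,\ gy_1\}\},\qquad F_1=\min\{1,hy_1\}.$$
One of these equals $1$, so $s(F)=1$. ∎
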